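\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\kk{{\Bbbk}}
\def\mm{{\mathfrak{m}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\F{{\mathbb{F}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
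\newtheorem{setup}[theorem]{Set up}

\begin{document}

\title{Regularity, singularities and lower bounds for pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a pseudomanifold of dimension $d-1$, let $2\le r\le d/2$, and take homology in characteristic $2$. We extend the generalized lower bound theorem to the case where $\Delta$ is singular. If $\Delta$ satisfies Serre's condition $(S_r)$, then $(g_0,\dots,g_r)$ is an $M$-sequence, and $g_r=0$ forces $\Delta$ to be an $(r-1)$-stacked homology sphere. If only the vertex links satisfy $(S_r)$, then $g_r$ obeys the same lower bound in terms of Betti numbers as for manifolds, with equality exactly for $(r-1)$-stacked homology manifolds. The case $r=2$ is due to Fogelsanger, Tay and Murai. Already for manifolds, the equality statements answer a question recorded by Klee and Novik and confirm a conjecture of Bagchi. The main tool is the regularity bound on deficiency modules of Murai--Terai and Dao--Ma--Varbaro, which we convert into Poincar\'e duality in low degrees for rings that are not Cohen--Macaulay.
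\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex of dimension $d-1$ with $n$ vertices that triangulates a closed connected space. How few faces can $\Delta$ have? For edges the answer is classical, and it allows singularities. A connected normal pseudomanifold with $d\geq 4$ has at least $dn-\binom{d+1}{2}$ edges, and only stacked spheres attain this number. This was proved by Barnette \cite{Bar} and Kalai \cite{Ka} for manifolds, and by Fogelsanger \cite{Fo} and Tay \cite{Ta} in general.

For faces of higher dimension, the corresponding statement is the generalized lower bound theorem, conjectured by McMullen and Walkup \cite{MW}. It holds for simplicial polytopes by work of Stanley \cite{St} and Murai--Nevo \cite{MN1}. Thanks to the Lefschetz theorems of \cite{Ad,PP,APP,KX}, it also holds for homology spheres in characteristic $2$. All these complexes are nonsingular.

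Both results are best stated through the Hilbert series of the Stanley--Reisner ring. Write
\[
H_{\kk[\Delta]}(t)=\frac{h_0+h_1t+\dots+h_dt^d}{(1-t)^d},\qquad g_0=1,\quad g_j=h_j-h_{j-1}.
\]
The bound on edges says that $g_2\geq0$, and the generalized lower bound theorem says that $g_r\geq 0$ for $r\leq d/2$. A pseudomanifold is connected and normal exactly when $\kk[\Delta]$ satisfies Serre's condition $(S_2)$. This suggests what the missing singular case should look like.

\begin{question}\label{mainques}
Let $\Delta$ be a pseudomanifold satisfying $(S_r)$, with $r\le d/2$. Is $g_r\geq0$? Does $g_r=0$ force $\Delta$ to be nonsingular?
\end{question}

For $r=2$ there is an even better answer, which takes the topology of $\Delta$ into account through its Betti numbers $\beta_j$.

\begin{theorem*}[{\cite[Theorem 5.3]{Mu}}]
A connected normal pseudomanifold with $d\geq4$ satisfies $g_2\geq\binom{d+1}{2}\beta_1$, with equality if and only if it is a stacked manifold.
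\end{theorem*}

Normality is not enough when $r>2$: Remark \ref{rem:neg} exhibits a simply connected normal pseudomanifold with $g_3<0$. Our main result shows that Serre's condition is enough.

\begin{theorem}\label{main}
Assume $\chara\kk=2$. Let $\Delta$ be a connected pseudomanifold of dimension $d-1$, let $2\leq r\leq d/2$, and suppose that every vertex link of $\Delta$ satisfies $(S_r)$. Then
\begin{equation}\label{eq:main}
g_r\ \geq\ \binom{d+1}{r}\sum_{j=1}^{r-1}(-1)^{r-1-j}\beta_j(\Delta),
\end{equation}
and equality holds if and only if $\Delta$ is an $(r-1)$-stacked homology manifold.

If $\Delta$ itself satisfies $(S_r)$, then $(g_0,\dots,g_r)$ is an $M$-sequence, and $g_r=0$ if and only if $\Delta$ is an $(r-1)$-stacked homology sphere.
\end{theorem}

Every $M$-sequence $(g_0,\dots,g_r)$ with $r\le d/2$ comes from a polytope \cite{BL}, so these vectors are now characterized for $(S_r)$ pseudomanifolds. There is no restriction on the dimension of the singular locus. The theorem covers, for instance, joins of $(r-2)$-connected manifolds. It also covers, for every $r\leq d/2$, all triangulations of complex projective varieties with isolated complete intersection singularities (Example \ref{eg}).

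For homology manifolds whose vertex links have the weak Lefschetz property, inequality \eqref{eq:main} is due to Novik--Swartz \cite{NS1} and Murai--Novik \cite{MNo}. Murai and Nevo \cite{MN2} characterized equality when $2r<d$. The case $2r=d$ is listed as open in the survey \cite[Section 4.7]{KN}, together with Bagchi's conjecture \cite{Ba} on equality in a finer bound. We know of no earlier solution for $r>2$, and we settle both in characteristic $2$, and over any field under the weak Lefschetz hypothesis (Theorem \ref{thm:mu} and Remark \ref{rem:fields}).

For singular spaces, the earlier inequalities of this kind that we know concern $g_2$; see also \cite{NS2} for isolated singularities. A Lefschetz theorem for arbitrary pseudomanifolds is available \cite{APP,KX}. However, it is a statement about a Gorenstein quotient of the Artinian reduction, and the face numbers do not determine the Hilbert function of that quotient.

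We close this gap with an idea of Murai--Terai \cite{MT} and Dao--Ma--Varbaro \cite{DMV}. For Stanley--Reisner rings, and more generally for Du Bois and $F$-pure rings, the regularity of each deficiency module is at most its dimension. Under $(S_r)$ the ring therefore behaves like a Cohen--Macaulay ring in low degrees, which is how those papers obtain $h_r\geq0$. For a pseudomanifold, the deficiency modules are the cohomology of a \emph{self-dual} complex. The upper bound on regularity then comes with a matching lower bound, and the ring behaves like a Gorenstein ring in low degrees.

One consequence is an extension of K\"uhnel's bound on Betti numbers (see \cite[Section 4.3]{KN}) to singular spaces.

\begin{corollary}[Corollary \ref{cor:kuhnel}]
If $\Delta$ is as in Theorem \ref{main} and has $n$ vertices, then $\binom{d+1}{r}\beta_{r-1}(\Delta)\leq\binom{n-d+r-2}{r}$.
\end{corollary}

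The paper is arranged as follows. Section \ref{prelim} fixes notation and states the results we quote. Section \ref{duality} proves the duality theorem, in a form that also applies to Du Bois and $F$-pure rings, and deduces the statement on $M$-sequences. Section \ref{betti} bounds the graded Betti numbers of vertex links and shows that a link attaining the bound is nonsingular. Section \ref{apps} proves Theorem \ref{main} by averaging over orderings of the vertices, and gives applications. Section \ref{further} discusses other characteristics, which remain open, and gives a bound for all connected normal pseudomanifolds.

\section{Preliminaries}\label{prelim}

\begin{setup}\label{setup}
Our conventions are these.
\begin{enumerate}[(i)]
\item $\kk$ is an infinite field, which we enlarge when convenient. Homology has coefficients in $\kk$, and $\beta_j=\dim\widetilde H_j$.
\item $S=\kk[x_1,\dots,x_n]$ is standard graded with irrelevant ideal $\mm$, and $R=S/I$ is a graded quotient of dimension $d$. We put $K_i=\Ext_S^{n-i}(R,S(-n))$. Thus $K_d$ is the canonical module, and the $K_i$ with $i<d$ are the deficiency modules.
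\item A simplicial complex $\Delta$ may have elements of its ground set that are not vertices. The subcomplex induced on $U$ is $\Delta_U$.
\item $\Delta$ is a \emph{pseudomanifold} if it is pure and each face of codimension one lies in exactly two facets. It is \emph{orientable} if some top-dimensional cycle involves every facet. This is automatic in characteristic $2$.
\item For $r\geq2$, $\Delta$ satisfies $(S_r)$ if $\widetilde H_j(\lk\sigma)=0$ for all $\sigma\in\Delta$, including $\sigma=\emptyset$, and all $j<\min\{r-1,\dim\lk\sigma\}$. This is equivalent to Serre's condition $(S_r)$ for $\kk[\Delta]$; see \cite{MT}.
\item Homology spheres, and homology manifolds with or without boundary, are defined through the homology of links, as in \cite[Section 2]{KN}. A homology manifold $\Delta$ of dimension $d-1$ is \emph{$(r-1)$-stacked} if $\Delta=\partial B$ for a $d$-dimensional homology manifold with boundary $B$ in which every face with at most $d+1-r$ vertices belongs to $\Delta$.
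\item An \emph{$M$-sequence} is an initial segment of the Hilbert function of a standard graded algebra.
\end{enumerate}
\end{setup}

Following \cite[Definition 2.3]{DMV}, we say that $R$ satisfies $(MT_r)$ if $\reg K_i\leq i-r$ for all $i<d$.

\begin{theorem}[{\cite{MT}, \cite[Propositions 2.11, 3.1 and 4.1]{DMV}}]\label{thm:DMV}
Let $R$ satisfy $(S_r)$ with $r\geq 2$. Suppose that $R$ is a Stanley--Reisner ring, or that $\chara\kk=0$ and $\Proj R$ is Du Bois, or that $\chara\kk>0$ and $R$ is $F$-pure. Then $R$ satisfies $(MT_r)$.
\end{theorem}

We work in the bounded derived category of finitely generated graded $S$-modules, with maps of degree $0$. Each object $X$ is represented by a minimal complex of graded free modules, unique up to isomorphism. We put
\[
X^\vee=\RHom_S(X,S(-n))[n-d],\qquad\text{so that}\quad H^p(R^\vee)=K_{d-p}.
\]
For a sequence $y$ of independent linear forms, we write $H_i(y;X)=H^{-i}(X\Lotimes_S S/(y))$ for Koszul homology.

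\begin{definition}
A basis element of the minimal complex of $X$, of cohomological degree $q$ and internal degree $j$, lies in \emph{row} $q+j$. The \emph{rows of $X$} are the rows of its basis elements, that is, the numbers $q+j$ with $H^q(X\Lotimes_S\kk)_j\neq0$.
\end{definition}

For a module these are the nonzero rows of the Betti table. They lie between the initial degree and the regularity.

\begin{lemma}\label{rows}
Let $\rho\in\Z$.
\begin{enumerate}
\item In a triangle $X'\to X\to X''\to$, every row of $X$ is a row of $X'$ or of $X''$. A row $\rho$ of $X$ gives the row $\rho-1$ of $X[1]$ and the row $d-\rho$ of $X^\vee$.
\item $X$ lies in rows $\geq\rho$ if and only if $H^q(X)_j=0$ for $q+j<\rho$. If $\reg H^q(X)\leq\rho-q$ for all $q$, then $X$ lies in rows $\leq\rho$.
\item $X\Lotimes_SS/(y)$ has the same graded Betti numbers over $S/(y)$ as $X$ has over $S$. In particular, if $X$ lies in rows $\geq\rho$, then $H_i(y;X)_j=0$ for $j-i<\rho$.
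\item The basis elements in rows $\leq\rho$ span a subcomplex. If $X$ lies in rows $\leq\rho$ and $Y$ lies in rows $>\rho$, then every map $X\to Y$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $-\Lotimes_S\kk$ to the triangle, and shift or dualize the minimal complex. In (2), if $X$ lies in rows $\geq\rho$, then the minimal complex itself vanishes in the given bidegrees. The other two implications follow from (1) by induction on the number of nonzero cohomology modules. For (3), reduce the minimal complex modulo $y$ and use (2). For (4), a map of graded free modules sends a basis element of degree $j$ to a combination of basis elements of degree $\leq j$, and of degree $<j$ if the map is a minimal differential.
\end{proof}

Let $\theta=\theta_1,\dots,\theta_d$ be a linear system of parameters of $R$. Local duality over $S/(\theta)$, a polynomial ring in $n-d$ variables, gives isomorphisms of $S$-modules
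\begin{equation}\label{eq:locdual}
H_i(\theta;R^\vee)\cong\Hom_\kk\bigl(H_{-i}(\theta;R),\kk\bigr)(-d).
\end{equation}
In particular $H_i(\theta;R^\vee)=0$ for $i>0$.

Next we collect standard facts about $R=\kk[\Delta]$. For a face $\sigma$, let $\kk[\sigma]$ be the polynomial ring on the variables in $\sigma$. Let $\omega_\sigma=x^\sigma\kk[\sigma]$ be its canonical module.

\begin{proposition}[{Hochster; see \cite[Chapter 5]{BH}, \cite{Gr}, \cite{Ya}}]\label{SR}
Let $R=\kk[\Delta]$.
\begin{enumerate}
\item $\dim\Tor_i^S(R,\kk)_{i+j}=\sum_{|U|=i+j}\beta_{j-1}(\Delta_U)$.
\item In the $\Z^n$-grading, $(K_i)_\sigma\cong\widetilde H_{i-|\sigma|-1}(\lk\sigma)$ for $\sigma\in\Delta$. The module $K_i$ has a filtration whose quotients are the modules $\omega_\sigma$, each occurring $\dim(K_i)_\sigma$ times.
\item If $\Delta$ is an orientable pseudomanifold satisfying $(S_2)$, then $K_d\cong R$ as $\Z^n$-graded modules.
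\end{enumerate}
\end{proposition}

In case (3), the Artinian reduction $A=R/\theta R$ is one-dimensional in degree $d$. Its \emph{Gorenstein quotient} $\overline A$ is obtained by factoring out, in each degree $j$, the elements $x\in A_j$ with $xA_{d-j}=0$. The following theorem is our only use of characteristic $2$.

\begin{theorem}[\cite{APP}, \cite{KX}]\label{thm:HL}
Assume $\chara\kk=2$, and let $\Delta$ be a pseudomanifold of dimension $d-1$ satisfying $(S_2)$. After extending $\kk$, there are a linear system of parameters $\theta$ and a linear form $\ell$ such that $\ell^{d-2j}\colon\overline A_j\to\overline A_{d-j}$ is bijective for all $j\leq d/2$.
\end{theorem}

In particular $\ell\colon\overline A_{j-1}\to\overline A_j$ is injective for $j\leq(d+1)/2$. The next remark shows that this does not by itself give $g_j\geq0$.

\begin{remark}\label{rem:neg}
Let $e\geq5$, and let $M$ be obtained from a stacked $(e-1)$-sphere by one handle addition: two distant facets are identified and the resulting facet is removed. The sphere has $g_2=g_3=0$. The operation adds $(1-t)^{e+1}-(1-t)$ to $\sum g_jt^j$ in degrees below $e$, so
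\[
g_2(M)=\binom{e+1}{2},\qquad g_3(M)=-\binom{e+1}{3}.
\]
Suspension multiplies $\sum g_jt^j$ by $1+t$. For $e=5$, the suspension of $M$ is thus a simply connected normal pseudomanifold with $d=6$ and $g_3=15-20<0$. It has $\beta_1=0$ and $\beta_2=1$, so \eqref{eq:main} fails as well. Only two of its vertex links fail $(S_3)$.
\end{remark}

\section{Duality in low degrees}\label{duality}

Throughout this section $R$ is quasi-Gorenstein, meaning that $K_d\cong R(a)$ for some $a\in\Z$. We put $s=d+a$. The isomorphism defines a map $\phi\colon R\to R^\vee(-a)$, and we let $C$ be its cone. Thus $H^p(C)=K_{d-p}(-a)$ for $p\geq1$, and $H^p(C)=0$ otherwise.

Duality between the deficiency modules of such a ring goes back to Hartshorne--Ogus \cite{HO} and Schenzel \cite{Sc}. Combined with $(MT_r)$, it confines $C$ to a band of rows.

\begin{proposition}\label{band}
We have $C\cong C^\vee(-a)[1]$. If $R$ satisfies $(MT_r)$, then $C$ lies in rows $r-1,\dots,s-r$.
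\end{proposition}

\begin{proof}
The complex $R^\vee$ has no cohomology in negative degrees. Hence the space of maps $R\to R^\vee(-a)$ is $K_d(-a)_0=\kk$. Applying the duality $(-)^\vee(-a)$ to the defining triangle of $C$ gives a triangle
\[
C^\vee(-a)\longrightarrow R\xrightarrow{\ \phi'\ }R^\vee(-a)\longrightarrow
\]
with $\phi'\neq0$. So $\phi'$ is a nonzero multiple of $\phi$, and the two cones are isomorphic.

Under $(MT_r)$ we have $\reg H^p(C)\leq s-r-p$ for all $p$. By Lemma \ref{rows}(2), $C$ lies in rows $\leq s-r$. By Lemma \ref{rows}(1) and the first assertion, the set of rows of $C$ is symmetric under $\rho\mapsto s-1-\rho$. So $C$ lies in rows $\geq r-1$.
\end{proof}

\begin{theorem}\label{thm:PD}
Let $R$ be quasi-Gorenstein and satisfy $(MT_r)$. Let $\theta$ be any linear system of parameters, and put $A=R/\theta R$.
\begin{enumerate}
\item $H_i(\theta;R)_j=0$ if $i\geq1$ and $j-i<r$. In particular $\dim A_j=h_j$ for $j\leq r$.
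\item If $j<r$ and $0\neq x\in A_j$, then $xA_{s-j}\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{band} and Lemma \ref{rows}(3), $H_{i+1}(\theta;C)_j=0$ whenever $j-i<r$. So in these degrees
\[
H_i(\theta;R)_j\longrightarrow H_i(\theta;R^\vee(-a))_j
\]
is injective. For $i\geq1$ the target is zero by \eqref{eq:locdual}. This gives (1), because $h_j=\sum_i(-1)^i\dim H_i(\theta;R)_j$.

For $i=0$ we obtain an $A$-linear map $A\to\Hom_\kk(A,\kk)(-s)$ that is injective in degrees below $r$. If $\varepsilon\colon A_s\to\kk$ is the image of $1$, then the image of $x$ is $x'\mapsto\varepsilon(xx')$. This gives (2).
\end{proof}

Part (1) is the mechanism behind the inequalities $h_j\geq0$ of \cite{MT,DMV}. Part (2) is what we need in addition. By Theorem \ref{thm:DMV} both parts apply to Du Bois and $F$-pure rings. We note in passing a criterion for such rings, which improves the bound $2r\geq d+2$ coming from \cite{HO} when $a<0$.

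\begin{corollary}
Let $R$ be quasi-Gorenstein and as in Theorem \ref{thm:DMV}. If $2r\geq d+a+2$, then $R$ is Gorenstein.
\end{corollary}

\begin{proof}
The band in Proposition \ref{band} is empty, so $C=0$.
\end{proof}

Say that $\Delta$ has property $(L_r)$ if, after extending $\kk$, there are a linear system of parameters $\theta$ and a linear form $\ell$ such that $\ell\colon A_{j-1}\to A_j$ is injective for $1\leq j\leq r$.

\begin{theorem}\label{thm:L}
Assume $\chara\kk=2$. Let $\Delta$ be a pseudomanifold of dimension $d-1$ satisfying $(S_r)$, where $2\leq r\leq(d+1)/2$. Then $\Delta$ has property $(L_r)$, and $(g_0,\dots,g_r)$ is an $M$-sequence.
\end{theorem}

\begin{proof}
By Proposition \ref{SR}(3) and Theorem \ref{thm:DMV}, Theorem \ref{thm:PD} applies to $\kk[\Delta]$ with $s=d$. Choose $\theta$ and $\ell$ as in Theorem \ref{thm:HL}, and let $j\leq r$. By Theorem \ref{thm:PD}(2), $A_{j-1}=\overline A_{j-1}$. Since $\ell$ is injective on $\overline A_{j-1}$, it is injective on $A_{j-1}$. By Theorem \ref{thm:PD}(1), $\dim(A/\ell A)_j=h_j-h_{j-1}=g_j$.
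\end{proof}

\section{Bounds on graded Betti numbers}\label{betti}

The results of this section will be applied to vertex links, and they hold over any field. Let $\Gamma$ be an orientable pseudomanifold of dimension $e-1$ on a ground set with $m$ elements. Assume that $\Gamma$ satisfies $(S_r)$ and $(L_r)$, where $r\geq2$ and $e\geq2r-1$.

We use Sections \ref{prelim} and \ref{duality} with $(m,e)$ in place of $(n,d)$, with $R=S/I=\kk[\Gamma]$, and with $a=0$. Let $y=(\theta,\ell)$ be as in $(L_r)$, and put
\[
\widetilde S=S/(y),\qquad \widetilde R=R/(yR+\mm^rR).
\]
Then $\widetilde S$ is a polynomial ring in $m-e-1$ variables. By Theorem \ref{thm:PD}(1) and $(L_r)$, the Hilbert series of $\widetilde R$ is $\sum_{j<r}g_j(\Gamma)t^j$. The natural map $R\Lotimes_S\widetilde S\to\widetilde R$ induces maps
\[
\gamma_{i,j}\colon\Tor_i^S(R,\kk)_{i+j}\longrightarrow\Tor_i^{\widetilde S}(\widetilde R,\kk)_{i+j}.
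\]
For Gorenstein rings with the weak Lefschetz property, comparisons of this type are due to Migliore--Nagel \cite{MiN}; see also \cite{Mu,MNo}.

\begin{proposition}\label{compare}
The map $\gamma_{i,j}$ is bijective for $j\leq r-2$ and injective for $j=r-1$.
\end{proposition}

\begin{proof}
Consider the exact sequence
\[
H_i(\theta;R)_j\to H_i(y;R)_j\to H_{i-1}(\theta;R)_{j-1}\xrightarrow{\ \ell\ }H_{i-1}(\theta;R)_j
\]
with $i\geq1$ and $j-i<r$. The first term vanishes by Theorem \ref{thm:PD}(1), and so does the third if $i\geq2$. If $i=1$, the last map is injective by $(L_r)$. Hence $H_i(y;R)_j=0$.

Complete the natural map to a triangle $Y\to R\Lotimes_S\widetilde S\to\widetilde R\to$. Then $H^{-i}(Y)=H_i(y;R)$ for $i\geq1$, $H^0(Y)=(R/yR)_{\geq r}$, and there is no other cohomology. By Lemma \ref{rows}(2), $Y$ lies in rows $\geq r$. The kernel of $\gamma_{i,j}$ is a quotient of a piece of row $j$ of $Y$, and its cokernel embeds in row $j+1$ of $Y$. The claim follows.
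\end{proof}

We now show that $\Gamma$ is nonsingular when the bound is attained. The candidate for a ball bounded by $\Gamma$, and the plan of recognizing it through its canonical module, come from Murai--Nevo \cite{MN1}. They assume that $\Gamma$ is a sphere. Proposition \ref{band} lets us do without that assumption.

\begin{proposition}\label{rigid}
Suppose that $\gamma_{i,r-1}$ is bijective for all $i$. Let $B$ be the complex of all sets whose subsets with at most $r$ elements belong to $\Gamma$. Then $\Gamma$ is a homology sphere, and $B$ is an $e$-dimensional homology ball with boundary $\Gamma$. Every face of $B$ outside $\Gamma$ has at least $e+2-r$ vertices.
\end{proposition}

\begin{proof}
We take all modules, complexes and maps over $S$ to be $\Z^m$-graded; rows refer to total degree. Let $G$ be the minimal free resolution of $R$, and let $G'\subseteq G$ be the subcomplex in rows $\leq r-1$. Then $H^0(G')=S/J$, where $J$ is generated by the elements of $I$ of degree at most $r$. Thus $T=S/J$ is the Stanley--Reisner ring of $B$.

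\emph{Step 1: $T$ is Cohen--Macaulay of dimension $e+1$, and $G'$ resolves it.} The module $\widetilde R$ lies in rows $\leq r-1$. By the hypothesis and Proposition \ref{compare}, the composite
\[
G'\otimes_S\widetilde S\to G\otimes_S\widetilde S\to\widetilde R
\]
becomes a quasi-isomorphism after applying $-\Lotimes_{\widetilde S}\kk$. By Nakayama's lemma it is a quasi-isomorphism, so $G'\otimes_S\widetilde S$ is acyclic. Now lift one linear form at a time, using the long exact sequence and Nakayama's lemma. We find that $G'$ is acyclic and that $y$ is a regular sequence on $T$ with Artinian quotient $\widetilde R$.

\emph{Step 2: a map from $M=I/J$ to the canonical module $\omega_T$.} By Step 1, $T^\vee=\omega_T[1]$, and this complex lies in rows $\geq e+1-r$. Let $\psi$ be the composite
\[
R\xrightarrow{\ \phi\ }R^\vee\longrightarrow T^\vee,
\]
where the second map is dual to $T\to R$. Since $e+1-r>r-1$, Lemma \ref{rows}(4) shows that $T\to R\xrightarrow{\psi}T^\vee$ is zero. The triangle $M\to T\to R\to M[1]$ then shows that $\psi$ factors through $\alpha[1]$ for a homomorphism $\alpha\colon M\to\omega_T$.

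\emph{Step 3: $\alpha$ is bijective.} Apply $H^\bullet(-\Lotimes_S\kk)$ to $\psi$. The map induced by $R^\vee\to T^\vee$ is surjective, because $G'$ is spanned by part of a basis of $G$. Its target lies in rows $\geq e+1-r$. In those rows the map induced by $\phi$ is surjective, because $C$ lies in rows $\leq e-r$ by Proposition \ref{band}. In cohomological degree $-1$ we get a surjection
\[
\Tor_1^S(R,\kk)\longrightarrow\omega_T\otimes_S\kk
\]
that factors through $\alpha\otimes\kk$. Hence $\alpha$ is surjective.

At each minimal prime of the reduced ring $T$, the module $\omega_T$ has length one and the ideal $M$ has length at most one. So $\ker\alpha$ is an ideal of $T$ that vanishes at all minimal primes, and it is zero.

\emph{Step 4: conclusion.} Since $M\cong\omega_T$ has depth $e+1$, the ring $R=T/M$ is Cohen--Macaulay. As $K_e\cong R$, Proposition \ref{SR}(2) shows that $\Gamma$ is a homology sphere. The same proposition, applied to $T$, shows that for $\sigma\in B$ the link $\lk_B\sigma$ has reduced homology only in its top dimension, where it is $(\omega_T)_\sigma\cong M_\sigma$. This is $0$ for $\sigma\in\Gamma$ and $\kk$ for $\sigma\notin\Gamma$. So $B$ is a homology ball with boundary $\Gamma$. Finally, $M\cong\omega_T$ vanishes in degrees below $e+2-r$, by Step 2.
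\end{proof}

\section{Applications and examples}\label{apps}

We first prove Theorem \ref{main}. To pass from links to $\Delta$ we use the $\mu$-numbers of Bagchi and Datta \cite{BD,Ba}. Their connection with graded Betti numbers was found by Murai \cite{Mu}, and the computation leading to the inequalities below follows \cite{Mu,MNo}.

Let $\Delta$ have vertex set $V$ with $|V|=n$. For an ordering $v_1,\dots,v_n$ of $V$, put $\Delta^k=\Delta_{\{v_1,\dots,v_k\}}$, with $\Delta^0$ empty. Let $\mu_j$ be the average over all orderings of $\sum_k\dim H_j(\Delta^k,\Delta^{k-1})$. This agrees with the definition in \cite[Section 4.5]{KN}.

\begin{lemma}\label{morse}
Let $\Delta$ be connected and $r\geq2$. Then $\mu_{r-1}\geq\beta_{r-1}$ and
\[
(-1)^r+\sum_{j=0}^{r-1}(-1)^{r-1-j}\mu_j\ \geq\ \sum_{j=1}^{r-1}(-1)^{r-1-j}\beta_j.
\]
If equality holds here, then $H_{r-1}(\Delta_U)\to H_{r-1}(\Delta)$ is injective for all $U\subseteq V$.
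\end{lemma}

\begin{proof}
The first inequality follows from the long exact sequences of the pairs $(\Delta^k,\Delta^{k-1})$. Truncate these sequences in degree $r-1$ and sum over $k$. This shows that the difference of the two sides of the display is the average of
\[
\sum_k\dim\ker\bigl(H_{r-1}(\Delta^{k-1})\to H_{r-1}(\Delta^k)\bigr).
\]
If the average is zero, all these kernels vanish for every ordering. Every $U$ is an initial segment of some ordering.
\end{proof}

Regard each link $\lk v$ as a complex on the ground set $V\setminus\{v\}$, so that $m=n-1$ and $e=d-1$ in Section \ref{betti}. For a graded module $N$ over $S$ or $\widetilde S$, with Betti numbers $b_{i,u}(N)$ that vanish for $u>m$, put
\[
\Sigma_j(N)=\sum_ib_{i,i+j}(N)\int_0^1p^{i+j}(1-p)^{m-i-j}\,dp.
\]
The integral is the probability that a given set $U\subseteq V\setminus\{v\}$ of size $i+j$ is the set of predecessors of $v$ in a random ordering. If this happens and $v=v_k$, then $H_j(\Delta^k,\Delta^{k-1})\cong\widetilde H_{j-1}((\lk v)_U)$. So Proposition \ref{SR}(1) gives
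\begin{equation}\label{eq:mu}
\mu_j=\sum_{v\in V}\Sigma_j(\kk[\lk v]).
\end{equation}

\begin{lemma}\label{integral}
Let $N$ be a graded module over $\widetilde S$ with Hilbert series $\sum_{j=0}^{r-1}c_jt^j$. Then
\[
\sum_{j=0}^{r-1}(-1)^j\Sigma_j(N)=\sum_{j=0}^{r-1}\frac{(-1)^jc_j}{(d+1)\binom dj}.
\]
\end{lemma}

\begin{proof}
The module $N$ lies in rows $0,\dots,r-1$, and
\[
\sum_{i,u}(-1)^ib_{i,u}(N)t^u=(1-t)^{m-d}\sum_jc_jt^j.
\]
Substitute $t=-p/(1-p)$ and multiply by $(1-p)^m$. The right side becomes $\sum_j(-1)^jc_jp^j(1-p)^{d-j}$. Now integrate over $[0,1]$.
\end{proof}

We will also use the following telescoping identity. If $c_j=(j+1)z_{j+1}+(d+1-j)z_j$ for $0\leq j<r$, and $z_0=1$, then
\begin{equation}\label{eq:tel}
\sum_{j=0}^{r-1}\frac{(-1)^{r-1-j}c_j}{(d+1)\binom dj}
=\sum_{j=0}^{r-1}(-1)^{r-1-j}\Biggl(\frac{z_{j+1}}{\binom{d+1}{j+1}}+\frac{z_j}{\binom{d+1}{j}}\Biggr)
=\frac{z_r}{\binom{d+1}{r}}-(-1)^r.
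\end{equation}

The next theorem was conjectured for homology manifolds by Bagchi \cite{Ba}; see \cite[Sections 4.6 and 4.7]{KN}.

\begin{theorem}\label{thm:mu}
Under the hypotheses of Theorem \ref{main},
\[
g_r\ \geq\ \binom{d+1}{r}\Bigl((-1)^r+\sum_{j=0}^{r-1}(-1)^{r-1-j}\mu_j\Bigr),
\]
with equality if and only if every vertex link is an $(r-1)$-stacked homology sphere.
\end{theorem}

\begin{proof}
We have $d-1\geq2r-1$, so each vertex link has property $(L_r)$ by Theorem \ref{thm:L}. Thus Section \ref{betti} applies to it. Proposition \ref{compare} and Lemma \ref{integral} give
\begin{equation}\label{eq:link}
\sum_{j=0}^{r-1}(-1)^{r-1-j}\Sigma_j(\kk[\lk v])\ \leq\ \sum_{j=0}^{r-1}\frac{(-1)^{r-1-j}g_j(\lk v)}{(d+1)\binom dj},
\end{equation}
with equality only if all the maps $\gamma_{i,r-1}$ for $\lk v$ are bijective. Counting pairs of a face and one of its vertices gives the standard identity
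\[
\sum_vg_j(\lk v)=(j+1)g_{j+1}(\Delta)+(d+1-j)g_j(\Delta).
\]
Summing \eqref{eq:link} over $v$ and using \eqref{eq:mu} and \eqref{eq:tel} proves the inequality.

If equality holds, then it holds in \eqref{eq:link} for every $v$, and Proposition \ref{rigid} applies to every link. The converse is a theorem of Bagchi \cite{Ba}, restated in \cite[Section 4.7]{KN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{eq:main} follows from Theorem \ref{thm:mu} and Lemma \ref{morse}.

Suppose that equality holds. Then it holds in both of these results. For each vertex $v$, Proposition \ref{rigid} gives a homology ball $B_v$ with boundary $\lk v$. Let $B$ be the complex of all sets whose subsets with at most $r+1$ elements belong to $\Delta$. We claim that $\lk_Bv=B_v$.

By the definitions, $\lk_Bv$ consists of those faces of $B_v$ whose subsets with $r+1$ elements belong to $\Delta$. So it suffices to show that every $\tau\in B_v$ with $|\tau|=r+1$ is a face of $\Delta$. All proper subsets of $\tau$ lie in $\lk v$. If $\tau\notin\Delta$, then $\Delta_\tau=\partial\tau$ is an $(r-1)$-sphere that bounds the cone $v*\partial\tau\subseteq\Delta$. This contradicts the injectivity in Lemma \ref{morse}, and proves the claim.

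It follows that $B$ is a $d$-dimensional homology manifold with boundary $\Delta$. Each face of $B$ outside $\Delta$ has at least $1+(e+2-r)=d+2-r$ vertices. So $\Delta$ is an $(r-1)$-stacked homology manifold.

Conversely, let $\Delta=\partial B$ be $(r-1)$-stacked. Since $d+1-r\geq r+1$, the complexes $B$ and $\Delta$ have the same faces with at most $r+1$ vertices. Hence $g_r(\Delta)=h_r(B)$, and $\beta_j(\Delta)=\beta_j(B)$ for $j<r$. By \cite[Theorem 3.1]{MN2}, such a $B$ satisfies $h_r(B)=\binom{d+1}{r}\sum_{j<r}(-1)^{r-1-j}\beta_j(B)$. So equality holds.

Finally, let $\Delta$ satisfy $(S_r)$. The statement on $M$-sequences is Theorem \ref{thm:L}. Inequality \eqref{eq:main} reads $g_r\geq\binom{d+1}{r}\beta_{r-1}$. So $g_r=0$ if and only if $\Delta=\partial B$ is an $(r-1)$-stacked homology manifold with $\beta_{r-1}=0$. It remains to see that such a $\Delta$ is a homology sphere. We have $H_j(B,\Delta)=0$ for $j\leq d-r$, and so $H_j(B)=0$ for $j\geq r$ by Lefschetz duality. Hence $H_j(\Delta)=0$ for $r\leq j\leq d-r-1$. Also $\widetilde H_j(\Delta)=0$ for $j<r$, and Poincar\'e duality takes care of $j\geq d-r$.
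\end{proof}

\begin{remark}\label{rem:fields}
The proofs of Theorem \ref{thm:mu}, of inequality \eqref{eq:main} and of its equality case use the characteristic only to know that the vertex links are orientable and have property $(L_r)$. They therefore apply, over any field, to homology manifolds whose vertex links have the weak Lefschetz property. This is the setting of the question about $2r=d$ in \cite[Section 4.7]{KN}.
\end{remark}

\begin{corollary}\label{cor:kuhnel}
If $\Delta$ is as in Theorem \ref{main} and has $n$ vertices, then $\binom{d+1}{r}\beta_{r-1}(\Delta)\leq\binom{n-d+r-2}{r}$.
\end{corollary}

\begin{proof}
Fix $v$, and let $N=\widetilde S/\mm^r\widetilde S$. Both $N$ and its quotient $\widetilde R$ vanish in degree $r$. So row $r-1$ of each Betti table is computed by cokernels of Koszul differentials, and row $r-1$ for $N$ surjects onto row $r-1$ for $\widetilde R$. With Proposition \ref{compare} this gives $\Sigma_{r-1}(\kk[\lk v])\leq\Sigma_{r-1}(N)$. The right side does not depend on $v$, so $\beta_{r-1}\leq\mu_{r-1}\leq n\Sigma_{r-1}(N)$.

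The module $N$ has $\Sigma_0(N)=1/n$ and $\Sigma_j(N)=0$ for $0<j<r-1$. Its Hilbert function in degrees $j<r$ is $z_j=\binom{n-d+j-2}{j}$, and these binomial coefficients satisfy $nz_j=(j+1)z_{j+1}+(d+1-j)z_j$. Lemma \ref{integral} and \eqref{eq:tel} now give $n\Sigma_{r-1}(N)=z_r/\binom{d+1}{r}$.
\end{proof}

Theorem \ref{main} also gives information in characteristic $0$.

\begin{corollary}\label{cor:Q}
Let $\Delta$ be a homology sphere over $\Q$ of dimension $d-1$, and let $2\leq r\leq d/2$. Suppose that its vertex links satisfy $(S_r)$ over $\F_2$. Let $t_j$ be the minimal number of generators of the $2$-primary torsion of $H_j(\Delta;\Z)$. Then $g_r\geq\binom{d+1}{r}t_{r-1}\geq 0$.
\end{corollary}

\begin{proof}
By universal coefficients, $\beta_j(\Delta;\F_2)=t_j+t_{j-1}$ for $1\leq j<r$, and $t_0=0$. So the sum in \eqref{eq:main} equals $t_{r-1}$.
\end{proof}

\begin{eg}\label{eg}
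\begin{enumerate}
\item A triangulated closed manifold with $\widetilde H_j=0$ for $j\leq r-2$ satisfies $(S_r)$, and joins preserve $(S_r)$. The join of such a manifold with a sphere is singular along that sphere, unless the manifold is a homology sphere. So Theorem \ref{main} allows singular loci of any dimension.
\item Let $X$ be an irreducible complex projective variety of dimension $N\geq2$ with isolated complete intersection singularities. The link of each singular point is $(N-2)$-connected \cite{Ha}. Hence in any triangulation of $X$ the vertex links satisfy $(S_N)$. Here $d=2N+1$, so \eqref{eq:main} holds in the whole range $2\leq r\leq d/2$.
\end{enumerate}
\end{eg}

\section{Further results and open questions}\label{further}

We have not been able to remove the assumption on the characteristic.

\begin{question}\label{open}
Does Theorem \ref{main} hold when Serre's condition and the Betti numbers are taken over a field of characteristic different from $2$?
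\end{question}

The answer is yes for $r=2$, by \cite{Mu}. A positive answer in general would give $g_r\geq0$ for all rational homology spheres. Such a sphere is a normal pseudomanifold, and over $\F_2$ it may have singularities beyond the reach of Corollary \ref{cor:Q}. So it is natural to ask what can be said when no vanishing is assumed beyond normality. We can show that the failure of $g_r\geq0$ is controlled by the homology of links in degrees at most $r-2$.

\begin{proposition}
Assume $\chara\kk=2$. Let $\Delta$ be a pseudomanifold of dimension $d-1$ satisfying $(S_2)$, and let $2\leq r\leq(d+1)/2$. Then
\[
g_r\ \geq\ \sum_{\sigma\in\Delta}\binom{d+1-|\sigma|}{r}\sum_{\substack{q\leq r-2\\ q<\dim\lk\sigma}}(-1)^{r-1-q}\beta_q(\lk\sigma).
\]
\end{proposition}

\begin{proof}
Let $R=\kk[\Delta]$, and take $y=(\theta,\ell)$ from Theorem \ref{thm:HL}. By \eqref{eq:locdual}, $H_i(y;R^\vee)=0$ for $i\geq2$, and $H_1(y;R^\vee)_r$ is the kernel of $\ell$ on $H_0(\theta;R^\vee)_{r-1}$. The map $H_1(y;R)_r\to H_1(y;R^\vee)_r$ factors through the kernel of $\ell$ on $A_{r-1}$. The image of $A$ in $H_0(\theta;R^\vee)$ is $\overline A$, by the proof of Theorem \ref{thm:PD}, and $\ell$ is injective on $\overline A_{r-1}$. So this map is zero, and
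\[
H_i(y;R)_r\cong H_{i+1}(y;C)_r\qquad\text{for all }i\geq1.
\]
Put $\nu(X)=\sum_{i\geq2}(-1)^i\dim H_i(y;X)_r$. Since $g_r=\sum_i(-1)^i\dim H_i(y;R)_r$, we get
\[
g_r=\dim H_0(y;R)_r-\nu(C)\geq-\nu(C).
\]

By Proposition \ref{SR}(2), $C$ is an iterated extension of complexes $\omega_\sigma[-p]$ with $p\geq1$. Each occurs $\beta_q(\lk\sigma)$ times, where $q=\dim\lk\sigma-p$. We have $(\omega_\sigma[-p])^\vee[1]=\kk[\sigma][-q]$. Since $C\cong C^\vee[1]$, the complex $C$ is also an iterated extension of the $\kk[\sigma][-q]$, with the same multiplicities.

The forms $\theta$ span the linear forms of $\kk[\sigma]$. Hence $H_i(y;\kk[\sigma][-q])_r$ has dimension $\binom{d+1-|\sigma|}{r}$ for $i=r-q$, and is zero for all other $i$. Finally, the long exact sequence shows that $\nu(X)\leq\nu(X')+\nu(X'')$ for each triangle $X'\to X\to X''\to$. Adding up the contributions gives the bound.
\end{proof}

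For $r=3$ this bound is attained by the manifolds $M$ of Remark \ref{rem:neg}.

\end{document}
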